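\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}{Assumption}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1_p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extinction of multi-type bisexual processes]{A Short Proof of the Extinction Criterion for the Multi-type Bisexual Galton-Watson Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritsch, Villemonais and Zalduendo proved that a multi-type bisexual Galton-Watson process with superadditive mating dies out from every initial state exactly when the eigenvalue of a concave reproduction operator is at most one. We give a short self-contained proof of their theorem, under the same first moment assumption and including the case of an infinite operator. Survival is obtained by letting a large population double once, which leads to the recursion $u_{n+1}\leq \frac14+u_n^2$ for extinction probabilities. The argument also shows that these probabilities decay exponentially in the initial size. In a separate last section, we recover the almost sure long-time behaviour of the process from the strong law of large numbers.
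\end{abstract}

\maketitle

\section{Introduction}

In the bisexual Galton-Watson process of Daley~\cite{Daley}, children are born to couples, and a \textit{mating function} $\xi$ prescribes how many couples these children form in their turn. Standard choices, for $x$ females and $y$ males, are $\min\{x,y\}$ and $x\min\{1,y\}$. Both are superadditive: merging two populations never lowers the total number of couples. For superadditive mating and one type of couple, the extinction problem was solved by Daley, Hull and Taylor~\cite{DHT}, after work of Hull~\cite{Hull} and Bruss~\cite{Bruss}; see also the survey~\cite{HullSurvey}.

\medskip

With several types, a promiscuous model was treated by Karlin and Kaplan~\cite{KK}, and the general criterion is due to Fritsch, Villemonais and Zalduendo~\cite[Theorem~3]{FVZ}. The role of the mean matrix is taken by a concave operator $\M$, and extinction is certain if and only if its eigenvalue $\lambda^*$ is at most $1$.

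Their proof is the only earlier one we know. It begins with an almost sure and $L^1$ law of large numbers and with Krause's concave Perron-Frobenius theorem~\cite{Krause}, including the uniform convergence of the normalized iterates. Survival is then deduced from the fact that the process can follow $\M$ closely at all large times. This requires truncated variance estimates, their summation over the generations, and a control of the proportions of the types \cite[Lemmas~18--22]{FVZ}. Finally, an infinite operator is handled by truncating the mating function. Variance estimates in each generation are also the route to survival in the recent work~\cite{GMY}, on a different two-sex model.

\medskip

The purpose of this note is to show that it is enough to follow the process for a fixed number of generations. In the supercritical case, and in the infinite case alike, there are $N$ and $k$ such that $k$ couples of any one type leave, $N$ generations later and with probability at least $3/4$, at least $2k$ couples of one type. Splitting these into two isolated groups can only harm the population. Hence the extinction probability is at most that of a binary branching process which splits with probability $3/4$. No truncation, variance estimate, uniform convergence or control of proportions is involved. Of Perron-Frobenius theory we need only the existence and uniqueness of the eigenvector, which we prove.

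The ingredients have the following origins. Comparison with a process in which mating is confined to isolated groups goes back to Hull~\cite{Hull}, and doubling on a large block is a standard device in percolation. The product inequality of Lemma~\ref{lem:submult} is a variant of \cite[Lemma~27]{FVZ}, and appears for extinction probabilities in \cite[Section~2.2]{FVZ2}. Lemma~\ref{lem:lower} is a one-sided form of the law of large numbers of~\cite{DHT,FVZ}, arranged to allow infinite values. The eigenvector is found by Wielandt's argument for matrices~\cite{Wielandt}. The case $\lambda^*\leq1$ is the first moment argument of~\cite{FVZ}, except that we derive the moment bound directly and not from an $L^1$ limit theorem.

\medskip

Section~\ref{sec:model} contains the model and the statements. The extinction criterion (Theorem~\ref{thm:ext}) is proved in full in Sections~\ref{sec:M} and~\ref{sec:ext}. Section~\ref{sec:long} is a complement, not used for the criterion. It gives short proofs of the long-time result that we have bypassed (Theorem~\ref{thm:long}) and of the asymptotic profile (Corollary~\ref{cor:profile}).

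\medskip

Notation: $\NN=\{0,1,\dots\}$. Inequalities, suprema and limits of vectors are taken componentwise, and $x>0$ means that every component is positive. We write $|x|$ for the $\ell^1$ norm, $e_1,\dots,e_p$ for the canonical basis of $\RR^p$, and $\one=(1,\dots,1)$. We put $S=\{x\in\RR_+^p:|x|=1\}$ and $S^*=\{x\in S:x>0\}$.

\section{Model description and main results}\label{sec:model}

\subsection{Model description}
We work in the setting of~\cite{FVZ}, with $p$ types of couples and $q$ types of individuals. Let $V$ be a random $p\times q$ matrix with entries in $\NN$ and independent rows. Its row $V_{i,\cdot}$ describes the children of a couple of type $i$. The mean $\VV=\EE(V)$ is finite and has no zero column. The mating function $\xi:\NN^q\to\NN^p$ satisfies $\xi(0)=0$ and
\[
\xi(w+w')\geq\xi(w)+\xi(w'),\qquad w,w'\in\NN^q.
\]
Given i.i.d.\ copies $V^{(\ell,n)}$ of $V$, the individuals $W_n$ and the couples $Z_n$ of generation $n\geq1$ are
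\begin{equation}\label{eq:model}
W_n=\sum_{i=1}^p\sum_{\ell=1}^{Z_{n-1,i}}V^{(\ell,n)}_{i,\cdot},\qquad Z_n=\xi(W_n).
\end{equation}
We write $\PP_z$ and $\EE_z$ when $Z_0=z$, or $W_n^z$ and $Z_n^z$ when several initial states are run with the same variables $V^{(\ell,n)}$. The state $0$ is absorbing, and $q_z=\PP_z(\exists n,\ Z_n=0)$.

Fix any superadditive extension $\xi:\RR_+^q\to\RR_+^p$, such as $\xi(\lfloor\cdot\rfloor)$. A non-negative superadditive map is non-decreasing, and $\xi(rw)\geq\lfloor r/s\rfloor\,\xi(sw)$ for $r,s>0$. We may therefore define
\[
\bar\xi(w)=\lim_{r\to\infty}\frac{\xi(rw)}r=\sup_{r>0}\frac{\xi(rw)}r\in[0,\infty]^p,
\qquad \M(x)=\bar\xi(x\VV)\quad(x\in\RR_+^p).
\]
Then $\xi\leq\bar\xi$, and both $\bar\xi$ and the \textit{reproduction operator} $\M$ are superadditive, positively homogeneous and non-decreasing.

\subsection{Main results}

\begin{asu}\label{asu}
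The process has the following two properties.
\begin{enumerate}
\item \textit{Transitivity}: for every $z\in\NN^p$, $\PP_z$-almost surely, $|Z_n|$ tends to $0$ or to $\infty$.
\item \textit{Primitivity}: for each $i\leq p$ there are $n_i,k_i\in\NN$ such that $\EE_{k_ie_i}(Z_n)>0$ for all $n\geq n_i$.
\end{enumerate}
\end{asu}

The main statement is \cite[Theorem~3]{FVZ}, with the bound~\eqref{eq:exp} added.

\begin{thm}[Extinction criterion]\label{thm:ext}
Let Assumption~\ref{asu} hold.
\begin{enumerate}
\item If $\M$ is finite on $S$, then exactly one pair $(\lambda^*,z^*)\in(0,\infty)\times S^*$ solves $\M(z^*)=\lambda^*z^*$. Moreover, $q_z=1$ for all $z\in\NN^p$ if and only if $\lambda^*\leq1$.
\item If $\M$ is finite on $S$ and $\lambda^*>1$, or if some $\M(z')$ has an infinite component, then there is an integer $k\geq1$ such that
\begin{equation}\label{eq:exp}
q_z\leq 2^{\,p-|z|/k},\qquad z\in\NN^p.
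\end{equation}
In particular, $q_z<1$ whenever $|z|>pk$.
\end{enumerate}
\end{thm}

The two complements are \cite[Theorems~4 and~6]{FVZ}. We write $y\approx_\eps x$ for $(1-\eps)x\leq y\leq(1+\eps)x$.

\begin{thm}[Long time behaviour]\label{thm:long}
Let Assumption~\ref{asu} hold, with $\M$ finite on $S$ and $\lambda^*>1$. There is $m\geq1$ such that, for every $\eps\in(0,1)$,
\[
\PP_z\big(Z_m\neq0\text{ and }Z_{n+1}\approx_\eps\M(Z_n)\text{ for all }n\geq m\big)\longrightarrow1\quad\text{as }|z|\to\infty.
\]
For all $z\in\NN^p$ and $s\in\NN$, $Z_{n+s}/|Z_n|\to(\lambda^*)^sz^*$ holds $\PP_z$-almost surely on the survival event.
\end{thm}

\begin{corollary}[Asymptotic profile]\label{cor:profile}
Let Assumption~\ref{asu} hold, with $\M$ finite on $S$. Under each $\PP_z$ there is a random variable $\mathcal C\in[0,\infty)$ such that, almost surely,
\[
Z_n/(\lambda^*)^n\to\mathcal Cz^*\qquad\text{and}\qquad W_{n+1}/(\lambda^*)^n\to\mathcal Cz^*\VV.
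\]
If $\PP_z(\mathcal C>0)>0$ whenever $q_z<1$, then $\{\mathcal C=0\}$ is almost surely the extinction event.
\end{corollary}

\section{Comparison of the process with $\M$}\label{sec:M}

This section bounds the process by the iterates of $\M$, from above in mean and from below for large populations. We do not assume that $\M$ is finite. In order to iterate it, we extend it to $x\in[0,\infty]^p$ by
\begin{equation}\label{eq:extension}
\M(x)=\sup\{\M(y):y\in\RR_+^p,\ y\leq x\}.
\end{equation}
The iterates $\M^n$ are non-decreasing and positively homogeneous.

\begin{lem}\label{lem:upper}
For all $z\in\NN^p$ and $n\geq0$, $\EE_z(Z_n)\leq\M^n(z)$.
\end{lem}

\begin{proof}
Let $F$ be non-negative, superadditive and positively homogeneous, and let $X$ be a random vector with components in $\NN$. With $A$ ranging over the finite sets of possible values of $X$, we have Jensen's inequality
\begin{equation}\label{eq:jensen}
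\EE F(X)=\sup_A\sum_{x\in A}\PP(X=x)F(x)\leq\sup_AF\Big(\sum_{x\in A}\PP(X=x)\,x\Big)\leq F(\EE X),
\end{equation}
where $F$ is extended as in~\eqref{eq:extension} if $\EE X$ is not finite. Taking $F=\bar\xi$ gives $\EE_z(Z_1)\leq\EE_z\bar\xi(W_1)\leq\M(z)$. The Markov property and the choice $F=\M$ then give $\EE_z(Z_{n+1})\leq\EE_z\M(Z_n)\leq\M(\EE_zZ_n)$, and we conclude by induction.
\end{proof}

From now on we fix $m=1+\max_in_i$. By primitivity and Lemma~\ref{lem:upper}, $\M^m(e_i)>0$ for all $i$. Every $x\in\RR_+^p$ dominates $(|x|/p)e_i$ for some $i$, so there is a constant $c>0$ with
\begin{equation}\label{eq:prim}
\M^m(x)\geq c\,|x|\,\one,\qquad x\in\RR_+^p.
\end{equation}

\begin{lem}\label{lem:lower}
For all $z\in\NN^p$ and $n\geq0$, $\liminf_{k\to\infty}Z_n^{kz}/k\geq\M^n(z)$ almost surely.
\end{lem}

\begin{proof}
We argue by induction on $n$, on the almost sure event where $\frac1L\sum_{\ell\leq L}V^{(\ell,n)}\to\VV$ as $L\to\infty$ for every $n$. The case $n=0$ is trivial. Suppose the bound holds for $n$, and take $\theta\in(0,1)$ and $y\in\RR_+^p$ with $y\leq\M^n(z)$. For large $k$ we have $Z_n^{kz}\geq\theta ky$, and so, for large $k$, $W_{n+1}^{kz}\geq\theta^2ky\VV$. (Terms that vanish on the right-hand sides need no argument.) Thus
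\[
\liminf_{k\to\infty}\frac{Z_{n+1}^{kz}}k\geq\lim_{k\to\infty}\frac{\xi(\theta^2ky\VV)}k=\theta^2\M(y).
\]
By~\eqref{eq:extension}, the supremum of the right-hand side over $\theta$ and $y$ is $\M^{n+1}(z)$.
\end{proof}

\section{The eigenelements and proof of Theorem~\ref{thm:ext}}\label{sec:ext}

\subsection{The eigenvalue problem}

\begin{prop}\label{prop:eigen}
If $\M$ is finite on $S$, the equation $\M(x)=\lambda x$ has a unique solution $(\lambda^*,z^*)$ in $\RR_+\times S$. It satisfies $\lambda^*>0$ and $z^*>0$.
\end{prop}

\begin{proof}
Here all iterates of $\M$ are finite and superadditive on $\RR_+^p$. Also, $\M$ is continuous on $(0,\infty)^p$, since $\theta x\leq y\leq x/\theta$ implies $\theta\M(x)\leq\M(y)\leq\M(x)/\theta$. Set
\[
\lambda^*=\sup\{\lambda\geq0:\ \M(x)\geq\lambda x\text{ for some }x\in S\}\leq|\M(\one)|.
\]
The inequality $\M(x)\geq\lambda x$ persists when $x\in S$ is replaced by $\M^m(x)/|\M^m(x)|$, whose components are at least $c/|\M^m(\one)|$ by~\eqref{eq:prim}. We may thus restrict $x$ to a compact subset of $S^*$, and the supremum is attained: $\M(z^*)=\lambda^*z^*+d$ with $z^*\in S^*$ and $d\geq0$. For $y=\M^m(z^*)>0$ we get
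\[
\M(y)=\M^m(\lambda^*z^*+d)\geq\lambda^*y+c|d|\one,
\]
so $d=0$ by maximality of $\lambda^*$. Since $(\lambda^*)^mz^*=y>0$, we have $\lambda^*>0$.

Let $(\lambda,x)$ be any solution, so that $\lambda\leq\lambda^*$. Write $x=tz^*+v$ with $t=\min_ix_i/z_i^*$. Then $v\geq0$, and $v$ has a zero component. We have
\[
(\lambda^*)^m(tz^*+v)\geq\M^m(x)\geq(\lambda^*)^mtz^*+c|v|\one.
\]
Reading this at a zero component of $v$ gives $v=0$. Hence $x=z^*$ and $\lambda=\lambda^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
Call $f:\NN^p\to[0,1]$ \textit{submultiplicative} if $f(y)\leq f(z)f(z')$ whenever $y\geq z+z'$. This property passes to pointwise limits, and it implies
\begin{equation}\label{eq:product}
f(z)\leq\prod_{i=1}^pf(ke_i)^{\lfloor z_i/k\rfloor},\qquad z\in\NN^p,\ k\geq1.
\end{equation}

\begin{lem}\label{lem:submult}
If $f$ is submultiplicative, so is $z\mapsto\EE_zf(Z_n)$ for every $n$.
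\end{lem}

\begin{proof}
By the Markov property it suffices to treat $n=1$. Among $y\geq z+z'$ initial couples, choose disjoint groups with compositions $z$ and $z'$. Their offspring vectors $W$ and $W'$ are independent, and $Z_1\geq\xi(W)+\xi(W')$. Hence $\EE_yf(Z_1)\leq\EE\big[f(\xi(W))f(\xi(W'))\big]=\EE_zf(Z_1)\,\EE_{z'}f(Z_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In view of Proposition~\ref{prop:eigen}, it remains to prove extinction when $\lambda^*\leq1$, and assertion~(2).

\medskip\noindent\textit{Step 1. Extinction.}
Let $\lambda^*\leq1$ and $z\in\NN^p$, and choose $t>0$ with $z\leq tz^*$. Lemma~\ref{lem:upper} gives $\EE_z|Z_n|\leq t$ for all $n$. By Fatou's lemma, $\liminf|Z_n|<\infty$ almost surely, so $q_z=1$ by transitivity.

\medskip\noindent\textit{Step 2. One doubling.}
Assume the hypothesis of~(2). If $\lambda^*>1$, then $\M^n(\one)\geq(\lambda^*)^nz^*$ is unbounded in $n$. If $\M(z')$ has an infinite component, so does $\M(\one)\geq\M(z')/|z'|$. By~\eqref{eq:prim}, $\M^{n+m}(e_i)\geq c\,\M^n(\one)$. So in both cases there are $N\geq1$ and a type $j$ such that $\M^N(e_i)\geq3e_j$ for all $i$. Lemma~\ref{lem:lower} then provides $k\geq1$ with
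\begin{equation}\label{eq:double}
\PP_{ke_i}(Z_N\geq2ke_j)\geq\tfrac34,\qquad i=1,\dots,p.
\end{equation}

\noindent\textit{Step 3. Survival.}
Let $f_n(z)=\PP_z(Z_{nN}=0)$ and $u_n=\max_if_n(ke_i)$. The indicator of $\{0\}$ is submultiplicative, hence so are $f_n$ and its limit $z\mapsto q_z$, by Lemma~\ref{lem:submult}. In particular $f_n(y)\leq u_n^2$ for $y\geq2ke_j$. The Markov property and~\eqref{eq:double} give
\[
u_{n+1}=\max_i\EE_{ke_i}f_n(Z_N)\leq\tfrac14+u_n^2.
\]
Since $u_0=0$, it follows that $u_n\leq\frac12$ for all $n$. Thus $q_{ke_i}\leq\frac12$ for every $i$, and~\eqref{eq:product} yields~\eqref{eq:exp}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:long} and Corollary~\ref{cor:profile}}\label{sec:long}

If $\lambda^*\leq1$, Corollary~\ref{cor:profile} holds with $\mathcal C=0$. We therefore assume throughout this section that $\M$ is finite and $\lambda:=\lambda^*>1$. The idea is to read all generations from one random walk per type. This is a classical coding of branching processes; see~\cite{Chaumont} for several types. Under geometric growth, each generation uses a fixed fraction at least of the steps read so far, so one application of the strong law controls all generations.

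\subsection{Following the operator}
We measure proportions as in Hilbert's projective metric. For $x\in\RR_+^p$, put $h(x)=\min_ix_i/z_i^*$, $H(x)=\max_ix_i/z_i^*$ and, if $x\neq0$, $\rho(x)=h(x)/H(x)$. From $h(x)z^*\leq x\leq H(x)z^*$ we obtain
\[
h(x)\leq|x|\leq H(x),\qquad h(\M(x))\geq\lambda h(x),\qquad H(\M(x))\leq\lambda H(x).
\]
The vector $v=x-h(x)z^*\geq0$ has norm at least $(H(x)-h(x))\min_iz_i^*$, and $\M^m(x)\geq(\lambda^mh(x)+c|v|)z^*$ by~\eqref{eq:prim}. So there is $\kappa\in(0,1)$ such that, for all $x\neq0$,
\begin{equation}\label{eq:contract}
\rho(\M(x))\geq\rho(x),\qquad\rho(\M^m(x))\geq\rho(x)+\kappa(1-\rho(x))\geq\kappa.
\end{equation}

Call a time $n$ \textit{$\eps$-regular} if $W_{n+1}\approx_\eps Z_n\VV$ and $Z_{n+1}\approx_\eps\M(Z_n)$. If the times $n,\dots,n+s-1$ are $\eps$-regular, then
\begin{equation}\label{eq:iterate}
(1-\eps)^s\M^s(Z_n)\leq Z_{n+s}\leq(1+\eps)^s\M^s(Z_n).
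\end{equation}

\begin{lem}\label{lem:regular}
Let $\eps\in(0,1)$ and $\delta\in(0,\kappa]$. Then $\PP_z(\text{all times are $\eps$-regular})\to1$ as $|z|\to\infty$ with $\rho(z)\geq\delta$.
\end{lem}

\begin{proof}
Decreasing $\eps$, we may assume that $a:=(1-\eps)\lambda>1$ and $\big(\frac{1-\eps}{1+\eps}\big)^m\geq\frac12$. Set
\[
C=\frac{2a}{\delta(a-1)},\qquad\gamma=\frac{\eps}{4C}\min_j(z^*\VV)_j>0.
\]

\noindent\textit{Step 1. A uniform bound.} There is $R>0$ such that
\begin{equation}\label{eq:uniform}
\xi(x\VV)\geq(1-\eps/2)\,\M(x)\qquad\text{if }|x|\geq R\text{ and }\rho(x)\geq\delta/2.
\end{equation}
Indeed, let $\theta^3=1-\eps/2$ and $u\in S^*$. For all large $r$, every $v$ in the neighbourhood $\{\theta u\leq v\leq u/\theta\}$ of $u$ satisfies $\xi(rv\VV)\geq\xi(r\theta u\VV)\geq r\theta^2\M(u)\geq\theta^3\M(rv)$. Finitely many such neighbourhoods cover the compact set $\{u\in S:\rho(u)\geq\delta/2\}$.

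\medskip\noindent\textit{Step 2. The coding.} Take i.i.d.\ copies $V^{(\ell)}$ of $V$ and put $\Sigma(t)=\sum_i\sum_{\ell\leq t_i}V_{i,\cdot}^{(\ell)}$ for $t\in\NN^p$. Starting from $Z_0=z$ and $T_{-1}=0$, define
\[
T_n=Z_0+\dots+Z_n,\qquad W_{n+1}=\Sigma(T_n)-\Sigma(T_{n-1}),\qquad Z_{n+1}=\xi(W_{n+1}).
\]
This process has the same law as~\eqref{eq:model}. Indeed, an event $\{W_1=w_1,\dots,W_n=w_n\}$ fixes $Z_n$ and the value $t$ of $T_{n-1}$. It depends only on the rows $V^{(\ell)}_{i,\cdot}$ with $\ell\leq t_i$, and on this event $W_{n+1}$ is a sum of other rows, $Z_{n,i}$ of each type $i$. By the strong law, $\Sigma(t)-t\VV=o(|t|)$ almost surely as $|t|\to\infty$. Hence the event
\[
G=\big\{|\Sigma(t)-t\VV|\leq\gamma|t|\text{ for all }t\in\NN^p\text{ with }|t|\geq|z|\big\}
\]
has probability tending to $1$ as $|z|\to\infty$.

\medskip\noindent\textit{Step 3. Induction.} Let $\rho(z)\geq\delta$ and $|z|\geq2R/\delta$. Suppose that $G$ holds and that all times before $n$ are $\eps$-regular. For $l\leq n$, compare $Z_l$ with $\M^s(Z_{l-s})$, where $s=\min\{l,m\}$. By~\eqref{eq:contract} and~\eqref{eq:iterate}, $\rho(Z_l)\geq\delta/2$. Moreover $h(Z_{l+1})\geq a\,h(Z_l)$ for $l<n$, so that
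\[
|T_n|\leq\frac2\delta\sum_{l\leq n}h(Z_l)\leq C\,h(Z_n),\qquad|Z_n|\geq h(z)\geq\delta|z|\geq2R.
\]
On $G$ it follows that
\[
|W_{n+1}-Z_n\VV|\leq2\gamma|T_n|\leq\frac\eps2\,h(Z_n)\min_j(z^*\VV)_j\leq\frac\eps2\min_j(Z_n\VV)_j,
\]
whence $W_{n+1}\approx_{\eps/2}Z_n\VV$. Now apply $\xi$, using~\eqref{eq:uniform} at $x=(1-\eps/2)Z_n$ for the lower bound and $\xi\leq\bar\xi$ for the upper bound. This gives $(1-\eps/2)^2\M(Z_n)\leq Z_{n+1}\leq(1+\eps/2)\M(Z_n)$, so $n$ is $\eps$-regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}
The vector $Z_m^z$ is non-decreasing in $z$, and $z\geq\lceil|z|/p\rceil e_i$ for some $i$. By Lemma~\ref{lem:lower} and~\eqref{eq:prim}, $\PP_z\big(Z_m\geq\frac{c|z|}{2p}\one\big)\to1$ as $|z|\to\infty$. By Lemma~\ref{lem:upper}, $\EE_z|Z_m|\leq|z|\,|\M^m(\one)|$. Given $\eta>0$, Markov's inequality thus provides $\delta\in(0,\kappa]$ such that, for all large $|z|$,
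\[
\PP_z\big(\rho(Z_m)\geq\delta,\ |Z_m|\geq c|z|/2\big)\geq1-\eta.
\]
We apply Lemma~\ref{lem:regular} from time $m$. As $\eta$ is arbitrary,
\begin{equation}\label{eq:allregular}
\PP_z(Z_m\neq0\text{ and all times }n\geq m\text{ are $\eps$-regular})\longrightarrow1\quad\text{as }|z|\to\infty,
\end{equation}
which contains the first assertion.

Let $E$ be the event that all but finitely many times are $\eps$-regular. By the Markov property and L\'evy's zero-one law, $\PP_{Z_n}(E)$ converges almost surely to the indicator of $E$. On survival $|Z_n|\to\infty$, so this limit is $1$ by~\eqref{eq:allregular}. Hence, almost surely on survival, for every $\eps$ all large times are $\eps$-regular. By~\eqref{eq:contract} and~\eqref{eq:iterate}, $L=\liminf\rho(Z_n)$ then satisfies $L\geq L+\kappa(1-L)$. So $\rho(Z_n)\to1$, that is, $Z_n/|Z_n|\to z^*$. Using~\eqref{eq:iterate} once more, $Z_{n+s}/|Z_n|\to\lambda^sz^*$.\qed

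\subsection{Proof of Corollary~\ref{cor:profile}}
We use the supermartingale of \cite[Lemma~23]{FVZ}. The sequence $\lambda^{-n}h(\M^n(x))$ is non-decreasing, with a limit $\mathcal P(x)\in[h(x),H(x)]$. The map $\mathcal P$ is superadditive and positively homogeneous, and $\mathcal P\circ\M=\lambda\mathcal P$. By~\eqref{eq:jensen} and Lemma~\ref{lem:upper}, $\EE_z\mathcal P(Z_1)\leq\lambda\mathcal P(z)$. So $\lambda^{-n}\mathcal P(Z_n)$ is a non-negative supermartingale, and it converges to a finite $\mathcal C$. On extinction, $\mathcal C$ and both limits are $0$. On survival, $\rho(Z_n)\to1$ gives $\lambda^{-n}Z_n\to\mathcal Cz^*$, and the regularity of all large times gives $\lambda^{-n}W_{n+1}\to\mathcal Cz^*\VV$.

Finally, $g(z)=\EE_z(e^{-\mathcal C})=\lim_n\EE_z\exp(-\lambda^{-n}|Z_n|)$ is submultiplicative by Lemma~\ref{lem:submult}. Under the last hypothesis of the corollary, Theorem~\ref{thm:ext} shows that $g(ke_i)<1$ for all $i$ when $k$ is large. By~\eqref{eq:product}, $\PP_z(\mathcal C=0)\leq g(z)\to0$ as $|z|\to\infty$. L\'evy's zero-one law, applied as above to the event $\{\mathcal C>0\}$, shows that $\mathcal C>0$ almost surely on survival.\qed

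\begin{thebibliography}{GMY26}

\bibitem[Bru84]{Bruss} F.~T. Bruss. A note on extinction criteria for bisexual Galton-Watson processes. \textit{J. Appl. Probab.}, 21:915--919, 1984.

\bibitem[Cha14]{Chaumont} L.~Chaumont. Breadth first search coding of multitype forests with application to Lamperti representation. arXiv:1410.0250, 2014.

\bibitem[Dal68]{Daley} D.~J. Daley. Extinction conditions for certain bisexual Galton-Watson branching processes. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 9:315--322, 1968.

\bibitem[DHT86]{DHT} D.~J. Daley, D.~M. Hull and J.~M. Taylor. Bisexual Galton-Watson branching processes with superadditive mating functions. \textit{J. Appl. Probab.}, 23:585--600, 1986.

\bibitem[FVZ22]{FVZ} C.~Fritsch, D.~Villemonais and N.~Zalduendo. The multi-type bisexual Galton-Watson branching process. arXiv:2206.09622. Statement numbers refer to the version of June 2022.

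\bibitem[FVZ26]{FVZ2} C.~Fritsch, D.~Villemonais and N.~Zalduendo. Quasi-limiting behaviour of the sub-critical multitype bisexual Galton-Watson process. \textit{Bernoulli}, 32:798--822, 2026. Section numbers refer to arXiv:2406.19559.

\bibitem[GMY26]{GMY} N.~V. Gordeev, M.~Mota and E.~B. Yarovaya. Extinction conditions for a two-sex branching process with random mating and overlapping generations. arXiv:2611.25193, 2026.

\bibitem[Hul82]{Hull} D.~M. Hull. A necessary condition for extinction in those bisexual Galton-Watson branching processes governed by superadditive mating functions. \textit{J. Appl. Probab.}, 19:847--850, 1982.

\bibitem[Hul03]{HullSurvey} D.~M. Hull. A survey of the literature associated with the bisexual Galton-Watson branching process. \textit{Extracta Math.}, 18:321--343, 2003.

\bibitem[KK73]{KK} S.~Karlin and N.~Kaplan. Criteria for extinction of certain population growth processes with interacting types. \textit{Adv. Appl. Probab.}, 5:183--199, 1973.

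\bibitem[Kra94]{Krause} U.~Krause. Relative stability for ascending and positively homogeneous operators on Banach spaces. \textit{J. Math. Anal. Appl.}, 188:182--202, 1994.

\bibitem[Wie50]{Wielandt} H.~Wielandt. Unzerlegbare, nicht negative Matrizen. \textit{Math. Z.}, 52:642--648, 1950.

\end{thebibliography}

\end{document}
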